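# Local limit theorems and recurrence for lacunary trigonometric series

Claude

*Autonomous unpublished manuscript*

## Notation

- $e(x):=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.
- $|E|$ is the Lebesgue measure of a set $E$.
- $\widehat g(\xi):=\int g(x)e(-\xi x)\,dx$.
- $t\cdot c:=\sum_i t_ic_i$, without complex conjugation.
- $q>1$ is the gap ratio. Unless stated otherwise, constants depend only on $q$.

## Preface

### Setup and aim

Let $\lambda_k$ be positive real numbers with Hadamard gaps, $\lambda_{k+1}\ge q\lambda_k$. Let $a_k$ be a bounded sequence of complex numbers, and put
$$S_N(x)=\sum_{k\le N}a_k\,e(\lambda_kx),\qquad V_N=\sum_{k\le N}|a_k|^2 .$$
By the Salem–Zygmund theorem, $S_N$ resembles a planar random walk on the scale $\sqrt{V_N}$. We show that the resemblance persists on the scale $1$. If $V_N\to\infty$, however slowly, then the following hold.

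1. **Local limit theorem (LLT).** For every bounded interval $I$ and every disc $B\subset\mathbb C$, uniformly in $z\in\mathbb C$,
$$\frac{|\{x\in I:\ S_N(x)-z\in B\}|}{|I|}=\frac{|B|}{\pi V_N}\Big(e^{-|z|^2/V_N}+o(1)\Big).$$
2. **Recurrence.** For almost every $x$, the sequence $S_N(x)$ is dense in $\mathbb C$.

Statement 2 settles the recurrence problem for complex lacunary series, which goes back to Hawkes [H] and to Anderson and Pitt [AP]. To our knowledge, both statements were open for general Hadamard sequences, even when $a_k\equiv1$. They are proved in Chapter 4, the first one in every dimension.

### The obstructions

For inhomogeneous Markov chains, Dolgopyat and Sarig [DS] found three reasons for the LLT to fail: the variance stays bounded, the sum lives on a lattice, or it does so after a tight correction. The first reason has an obvious counterpart here, namely $\sup V_N<\infty$. The other two make the characteristic function large at a non-zero frequency.

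We prove that this cannot happen under Hadamard's condition. For smooth compactly supported $g$ and for $|t|\le T$,
$$\Big|\int g(x)\,e^{it\cdot S_N(x)}dx\Big|\le C e^{-c|t|^2V_N},\tag{$*$}$$
with $C,c>0$ independent of $N$ and $t$.

### How the obstructions are excluded

The key idea of [DS] is to run two copies of the chain that are forced to agree at both ends of a short stretch of time. The two paths form a *hexagon*, and the difference of the sums along them is its *balance*. The squared modulus of a conditional characteristic function is an average of $e^{it\cdot\text{balance}}$. The characteristic function is thereby controlled by a sum of local structure constants, whatever the growth rate of the variance.

Our differencing argument resembles this, with the points $x$ and $x+h$ as the two copies. They agree at time $k$ when $\lambda_kh$ is an integer. In general, two copies that have separated cannot be made to agree from some time on, so the hexagons do not close. Three observations make up for this.

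- The balance is again a lacunary sum, whose $k$-th amplitude has been multiplied by $|2\sin\pi\lambda_kh|$. So the construction can be repeated.
- We may draw $h$ from any positive definite law on $[-1,1]$. Such a law can pull the copies together without identifying them.
- The function $\log|2\sin\pi y|$ has mean zero, and its other Fourier coefficients are negative. Under a suitable law of this kind, the amplitudes therefore drift downward.

After a bounded number of repetitions all amplitudes are small, and a fixed fraction of the variance remains. For small amplitudes, $(*)$ can be proved directly.

### Notes and references

**The Gaussian scale.** The central limit theorem is due to Salem and Zygmund [SZ], and the law of the iterated logarithm for general coefficients to Weiss [W]. See [ABT] for a survey. Finer statistics can depend on the arithmetic of the frequencies, as large deviations do [AGKPR].

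**Local limit theorems.** When $\lambda_k=a^k$ for an integer $a$, the sums are ergodic sums of an expanding map. For this setting see Moskvin and Postnikov [MP], Rousseau-Egele [RE], and Guivarc'h and Hardy [GH]. Dolgopyat and Hafouta [DH] treat sequences of expanding maps, which covers bounded integer ratios $\lambda_{k+1}/\lambda_k$. These arguments need a map that gives different points the same future. A general Hadamard sequence provides no such map.

**Recurrence.** Hawkes [H] proved that $\sum_{k\le N}e(\lambda_kx)$ is almost everywhere dense in $\mathbb C$ if $\sum\lambda_k/\lambda_{k+1}<\infty$. Anderson and Pitt [AP] proved this for $\lambda_{k+1}/\lambda_k\to\infty$ and for $\lambda_k=a^k$. Their general results give returns to discs whose radius depends on the gaps and the coefficients. Under Hadamard's condition alone, recurrence of the *real part* was proved by Ullrich [U] and by Grubb and Moore [GM]; see also [FK].

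**The contribution of this work.** We obtain the LLT and planar recurrence for all $q>1$, all real frequencies, and all bounded coefficients with $V_N\to\infty$. The new estimate behind them is Theorem 3.1. We borrow terminology from [DS] but use none of its theorems. We do not treat sums $\sum f(\lambda_kx)$ with general $f$, for which even the central limit theorem can fail.

## 1. Lacunary sums and their balances

*We fix the setup and prove the inequality that takes the place of the hexagon estimate.*

### 1.1 The basic setup

A **lacunary sum** in $\mathbb R^d$ is a function
$$S(x)=\sum_{k=1}^N\operatorname{Re}\big(c_k\,e(\lambda_kx)\big),\qquad c_k\in\mathbb C^d,\quad \lambda_1\ge1,\quad\lambda_{k+1}\ge q\lambda_k .$$
The normalization $\lambda_1\ge 1$ can always be arranged by rescaling $x$. The **size** of $S$ is $K=\max|c_k|$. Its **covariance** is the real symmetric matrix $\Sigma$ given by
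$$t\cdot\Sigma t=\tfrac12\sum_k|t\cdot c_k|^2\qquad(t\in\mathbb R^d).$$
The sums in the preface have $d=2$, $c_k=(a_k,-ia_k)$ and $\Sigma=\frac12V_N\,\mathrm{Id}$.

When $d=1$ we speak of a **scalar sum**, and write it as
$$F(x)=\sum_{k=1}^N b_k\cos2\pi(\lambda_kx+\theta_k),\qquad b_k\ge0 .$$
The $b_k$ are its **amplitudes**. Put $V(b)=\sum b_k^2$ and $|b|_\infty=\max b_k$. For $F=t\cdot S$ we have
$$V(b)=2\,t\cdot\Sigma t,\qquad |b|_\infty\le K|t|.\tag{1.1}$$

Let $\mathcal G$ be the set of $C^2$ functions $g:\mathbb R\to\mathbb C$ supported in $[0,1]$ with $|g|,|g'|,|g''|\le1$. For fixed frequencies, define
$$\mathcal A(b)=\sup\Big\{\Big|\int g\,e^{iF}\Big|:\ g\in\mathcal G,\ \theta_1,\dots,\theta_N\in\mathbb R\Big\}.$$
This is a continuous function of $b$ with values in $[0,1]$.

Throughout, $r=r(q)$ is a positive integer such that
$$q^r\ge256,\qquad (1-1/q)^2q^r\ge4.\tag{1.2}$$

**Lemma 1.1.** *Let $\kappa$ be a probability density with $\widehat\kappa=0$ outside $[-D,D]$. For $j=1,\dots,n$, let $P_j$ be a trigonometric polynomial with constant term $p_j$, whose other frequencies have modulus in $[\xi_j^-,\xi_j^+]$. If $\xi_j^->D+\sum_{i<j}\xi_i^+$ for all $j$, then $\int\kappa\prod P_j=\prod p_j$.*

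*Proof.* Expand the product. In any term other than $\prod p_j$, the last non-constant factor forces the total frequency to have modulus greater than $D$. ∎

We will often use the Fejér density $\kappa_0(x)=\frac12\big(\frac{\sin(\pi x/2)}{\pi x/2}\big)^2$. It satisfies
$$\widehat\kappa_0=0\text{ outside }[-\tfrac12,\tfrac12],\qquad 1_{[-1,1]}\le5\kappa_0.\tag{1.3}$$

### 1.2 Balance, structure constants, and bridges

The **balance** of $F$ at $h$ is the function $x\mapsto F(x+h)-F(x)$. It is a scalar sum with the same frequencies. Its amplitudes
$$b_k(h)=|2\sin\pi\lambda_kh|\,b_k$$
will serve as our **structure constants**.

**Example 1.2.** If $\lambda_k=2^k$ and $h=2^{-j}$, then $b_k(h)=0$ for $k\ge j$, and $b_k(h)\le2\pi2^{k-j}b_k$ for $k<j$. The balance is concentrated near time $j$, as for a hexagon.

If $\lambda_k=(3/2)^k$, then no $h\ne0$ has $\|\lambda_kh\|\to0$. Indeed, the integers $n_k$ nearest to $\lambda_kh$ would eventually satisfy $2n_{k+1}=3n_k$, and hence vanish.

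A **weight** is a non-negative function $w\not\equiv0$ of the form
$$w(h)=\sum_{\xi\ge0}\omega(\xi)\cos2\pi\xi h,\qquad\omega(\xi)\ge0,\quad\sum_\xi\omega(\xi)<\infty .$$
Products and averages of weights are weights. Let $\Delta(h)=\max(1-|h|,0)$. The **bridge** of $w$ is the probability measure
$$\mathbb P_w(dh)=\frac{\Delta(h)w(h)\,dh}{Z(w)},\qquad Z(w)=\int\Delta w .$$
We write $\mathbb E_w$ for its expectation.

**Lemma 1.3.** *Let $w,w'$ be weights with coefficients $\omega,\omega'$. Then:*

*(a) $\mathbb E_w\cos2\pi\xi h\ge\omega(\xi)/(2Z(w))\ge0$ for all $\xi\ge0$.*

*(b) $Z(ww')\ge\omega'(0)Z(w)$.*

*Proof.* We have $\widehat\Delta\ge0$, $\widehat\Delta(0)=1$, and
$$\int\Delta(h) w(h)\cos2\pi\xi h\,dh=\tfrac12\sum_\eta\omega(\eta)\big(\widehat\Delta(\eta-\xi)+\widehat\Delta(\eta+\xi)\big).$$
This gives (a). For (b), expand $w'$ and apply (a) to each non-constant term. ∎

**Lemma 1.4 (Doubling lemma).** *For every weight $w$,*
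$$\mathcal A(b)^3\le32\pi\,\mathbb E_w\,\mathcal A(b(h)).$$

*Proof.* Let $G=ge^{iF}$ with $g\in\mathcal G$, and put
$$\rho(h)=\int G(x+h)\overline{G(x)}\,dx=\int|\widehat G(\xi)|^2e(\xi h)\,d\xi .$$
Since $\frac14g(\cdot+h)\bar g\in\mathcal G$, we have $|\rho(h)|\le4\mathcal A(b(h))$.

The measure $\mathbb P_w$ is symmetric and supported in $[-1,1]$. So $\mathbb E_we(\xi h)$ is at least $\frac12$ for $|\xi|\le\frac16$, and it is non-negative for all $\xi$ by Lemma 1.3(a).

Let $a=|\widehat G(0)|\le1$. Since $|\widehat G'|\le\pi$, we have $|\widehat G(\xi)|\ge a/2$ for $|\xi|\le a/(2\pi)$. Moreover $a/(2\pi)\le\frac16$. Therefore
$$\mathbb E_w\rho\ \ge\ \frac12\cdot\frac{a^2}4\cdot\frac a\pi=\frac{a^3}{8\pi}.$$
Take the supremum over $g$ and the phases. ∎

### 1.3 Notes and references

Hexagons, balance and structure constants are defined in [DS, §1.3], and are used to bound characteristic functions in [DS, §4.2.1]. There the two copies are tied together by conditioning. Here the weight does the tying. As an inequality, Lemma 1.4 is a form of Weyl–van der Corput differencing with a positive definite kernel. Lemma 1.1 is the usual computation with Riesz products [Z, Ch. V].

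## 2. Small amplitudes and the central limit theorem

*We prove the Gaussian bound for the characteristic function when all amplitudes are small.*

### 2.1 Main results

The first result is the Salem–Zygmund theorem. We include a proof because we need it for arrays and real frequencies.

**Theorem 2.1.** *Let $F_n$ be scalar sums whose amplitudes satisfy $|b^{(n)}|_\infty\to0$ and $V(b^{(n)})\to v$. Then $\int g\,e^{iF_n}\to e^{-v/4}\int g$ for every $g\in L^1(\mathbb R)$.*

**Theorem 2.2.** *There are $\varepsilon_0\in(0,1)$ and $C_0$ such that $\mathcal A(b)\le C_0e^{-V(b)/10}$ whenever $|b|_\infty\le\varepsilon_0$.*

### 2.2 Proofs

#### 2.2.1 Exponential moments

For a sub-sum $H$ of $F$, let $V_H$ be the sum of its squared amplitudes.

**Lemma 2.3.** *Let $M\ge2$ be an integer. Every scalar sum splits into sub-sums, $F=F^0+F'+F''$, where $F^0$ has at most $r$ terms, $V_{F''}\le V(b)/M$, and the following holds. If $H\in\{F',F''\}$, $u\in\mathbb R$, $Mr|u||b|_\infty\le1$, and $\kappa$ is a probability density with $\widehat\kappa=0$ outside $[-1,1]$, then*
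$$\log\int\kappa\,e^{uH}=\frac{u^2V_H}4\Big(1+O\big(M^2r^2|u||b|_\infty\big)\Big),$$
*with an absolute implied constant.*

*Proof.* Let $F^0$ consist of the first $r$ terms. Cut the remaining indices into consecutive segments of length $r$, and sort the segments by their number modulo $M$. One class carries at most $V(b)/M$. Let $F''$ be the sum over that class, and let $F'$ be the rest.

In both cases $uH=\sum_jT_j$, where $T_j$ is a sum over a block of at most $Mr$ consecutive indices, and at least $r$ indices separate any two blocks. Let $v_j$ be the sum of the squared amplitudes of $T_j$. Then $|T_j|\le Mr|u||b|_\infty\le1$ and $T_j^2\le Mrv_j$. For $|y|\le1$ we have $e^y=(1+y+y^2/2)e^{O(|y|^3)}$. Hence, pointwise,
$$e^{uH}=\exp\Big(O\big(M^2r^2|u||b|_\infty\big)\,u^2V_H\Big)\prod_j\big(1+T_j+\tfrac12T_j^2\big).$$

Suppose the $j$-th block runs from $k$ to $k'$. The $j$-th factor has constant term $1+v_j/4$. Its other frequencies have modulus between $\xi_j^-=(1-1/q)\lambda_k$ and $\xi_j^+=2\lambda_{k'}$. Since $k>r$, (1.2) gives
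$$\xi_j^-\ge4,\qquad\sum_{i<j}\xi_i^+\le\frac{2q^{-r}\lambda_k}{1-1/q}\le\frac{\xi_j^-}2 .$$
By Lemma 1.1, the integral of the product against $\kappa$ equals $\prod(1+v_j/4)$. The lemma follows, because $\sum v_j=u^2V_H$ and $v_j\le|u||b|_\infty$. ∎

**Corollary 2.4.** *There are $\varepsilon_1>0$ and $C$ such that, if $|b|_\infty\le\varepsilon_1$, then $\int_Ie^F\le Ce^{V(b)/3}$ for every interval $I$ of length $1$.*

*Proof.* Bound $1_I$ by a translate of $5\kappa_0$, and take $M=100$. Apply Hölder's inequality to $e^{F'}e^{F''}$ with exponents $11/10$ and $11$. Lemma 2.3 gives
$$\log\int_Ie^F\le C+\Big(\frac{11}{40}+\frac{11}{400}+C|b|_\infty\Big)V(b).$$
The bracket is less than $\frac13$ when $|b|_\infty$ is small. ∎

#### 2.2.2 Proof of Theorem 2.1

By linearity and approximation in $L^1$, we may assume that $g$ is a probability density with $\widehat g=0$ outside some interval $[-D,D]$. The terms with $\lambda_k<D$ are bounded in number and tend to zero uniformly, so we discard them. After rescaling $x$, we have $D=1$.

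Fix $M$ and split $F_n$ as in Lemma 2.3. Every subsequence has a further subsequence along which $V_{F_n''}\to v''\le v/M$. Along it, the moment generating functions of $F_n'$ and $F_n''$ under $g(x)dx$ converge to those of centered Gaussians, with variances $(v-v'')/2$ and $v''/2$. Also
$$|e^{iF_n}-e^{iF_n'}|\le r|b^{(n)}|_\infty+\min(2,|F_n''|).$$
So every limit point of $\int ge^{iF_n}$ is within $v/(4M)+\sqrt{v/M}$ of $e^{-v/4}$. Let $M\to\infty$. ∎

#### 2.2.3 Proof of Theorem 2.2

We use the Bessel expansions
$$e^{iy\cos\phi}=\sum_{l\in\mathbb Z}i^lJ_l(y)e^{il\phi},\qquad e^{y\cos\phi}=\sum_{l\in\mathbb Z}I_l(y)e^{il\phi}.$$
For $y\ge0$, the following estimates are classical [Wa, Chs. II–III]:
$$|J_l(y)|\le\frac{(y/2)^{|l|}}{|l|!}\le I_l(y),\qquad J_0(y)=1-\frac{y^2}4+O(y^4),\qquad I_0(y)=1+\frac{y^2}4+O(y^4).$$

Put $\tilde y=(1+y^2)y$ and $\chi(y)=J_0(y)/I_0(\tilde y)=1-y^2/2+O(y^4)$. For small $y$ we have $(1+y^2)\chi(y)\ge1$. For $l\ne0$ we have $I_l(\tilde y)\ge(1+y^2)|J_l(y)|$. Thus, for small $y\ge 0$,
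$$|J_l(y)|\le\chi(y)I_l(\tilde y)\quad\text{for all }l,\qquad\chi(y)\le e^{-0.49y^2}.\tag{2.1}$$

If $g\in\mathcal G$, then
$$|\widehat g(\xi)|\le\min\big(1,(2\pi\xi)^{-2}\big)\le\frac2{1+4\pi^2\xi^2},$$
and the right side is the Fourier transform of $e^{-|x|}$. Expand $e^{iF}$ in an absolutely convergent series, integrate against $g$, and bound each term by (2.1). Summing the resulting series gives
$$\Big|\int ge^{iF}\Big|\le\prod_k\chi(b_k)\int e^{-|x|}\exp\Big(\sum_k\tilde b_k\cos2\pi\lambda_kx\Big)dx .$$
By Corollary 2.4, this is at most $C\exp\big(-0.49V(b)+\frac13(1+\varepsilon_0^2)^2V(b)\big)$ when $\varepsilon_0$ is small. The theorem follows. ∎

### 2.3 Notes and references

The block method for exponential moments is classical; see [W] and Takahashi [T]. For sharper information on these moments, see [AFHM]. In the last proof it matters that the constant $\frac13$ in Corollary 2.4 is less than $\frac12$.

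## 3. Characteristic functions and irreducibility

*We remove the assumption that the amplitudes are small, by passing repeatedly to balances.*

### 3.1 Main results

**Theorem 3.1.** *There are $A,C,c>0$, depending only on $q$, such that for all $b$,*
$$\mathcal A(b)\le C\exp\Big(-\frac{c\,V(b)}{(1+|b|_\infty)^A}\Big).$$

A translation of $x$ changes only the phases. So a partition of unity and (1.1) give the following.

**Corollary 3.2.** *Let $g\in C_c^2(\mathbb R)$. Every lacunary sum $S$ in $\mathbb R^d$, of size $K$ and covariance $\Sigma$, satisfies*
$$\Big|\int g\,e^{it\cdot S}\Big|\le C_g\exp\Big(-\frac{c\,t\cdot\Sigma t}{(1+K|t|)^A}\Big)\qquad(t\in\mathbb R^d).$$
*The constant $C_g$ depends only on $q$ and $g$, and is the same for all translates of $g$.*

### 3.2 Proofs

The frequencies $\lambda_1,\dots,\lambda_N$ are fixed throughout this section.

#### 3.2.1 The Riesz bridge

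Define the weight
$$R=\frac1r\sum_{i=1}^rR_i,\qquad R_i(h)=\prod_{\substack{k\le N\\ k\equiv i\ (\mathrm{mod}\ r)}}(1+\cos2\pi\lambda_kh).$$
Its constant term is at least $1$, and the coefficient of $\cos2\pi\lambda_kh$ is at least $1/r$. By (1.2) and Lemma 1.1, $\int\kappa_0R_i=1$. So (1.3) and Lemma 1.3 give
$$1\le Z(R)\le5,\qquad\mathbb E_R\cos2\pi\lambda_kh\ge\frac1{10r}\quad(k\le N).\tag{3.1}$$

The next two lemmas say that this bridge shrinks the amplitudes on average, but rarely makes many of them very small.

**Lemma 3.3.** *There are $p\in(0,1)$ and $\tau\in(0,\frac12)$ such that for all $k\le N$,*
$$\mathbb E_R|2\sin\pi\lambda_kh|^p\le1-2\tau .$$
*Moreover, $\exp(-\nu|2\sin\pi\lambda_kh|^p)$ is a weight for every $\nu\ge0$.*

*Proof.* Write $|2\sin\pi y|^p=2^{p/2}(1-\cos2\pi y)^{p/2}$. The non-constant Taylor coefficients of $(1-z)^{p/2}$ are negative and summable. Hence
$$|2\sin\pi y|^p=A_0-\sum_{l\ge1}A_l\cos2\pi ly,\qquad A_l\ge0,\quad\sum A_l<\infty .$$
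The second assertion follows by expanding the exponential.

As $p\to0$, we have $|2\sin\pi y|^p=1+p\log|2\sin\pi y|+O(p^2)$ in $L^1[0,1]$. Also $\log|2\sin\pi y|=-\sum_{l\ge1}l^{-1}\cos2\pi ly$. So $A_0=1+O(p^2)$ and $A_1=p+O(p^2)$. By Lemma 1.3(a) and (3.1),
$$\mathbb E_R|2\sin\pi\lambda_kh|^p\le A_0-\frac{A_1}{10r}=1-\frac p{10r}+O(p^2).$$
Take $p$ small and $\tau=p/(40r)$. ∎

**Lemma 3.4.** *For every $f\in(0,1)$ there are $\delta,\gamma>0$, depending only on $q$ and $f$, with the following property. Let $m_1,\dots,m_N\in[0,1]$, and put*
$$n=\sum_km_k,\qquad U_\delta(h)=\sum_km_k1_{\{\|\lambda_kh\|\le\delta\}} .$$
*Then $\mathbb P_R(U_\delta\ge fn)\le5e^{-\gamma n}$.*

*Proof.* Let $D$ be a large integer, and put
$$\delta=\frac1{2D},\qquad\Psi(y)=\frac{\pi^2}4\Big(\frac{\sin\pi Dy}{D\sin\pi y}\Big)^2.$$
Then $\Psi$ is a non-negative trigonometric polynomial of degree less than $D$. Its constant term is at most $3/D$, and $\Psi(y)\ge1$ when $\|y\|\le\delta$. Let $L$ be the least multiple of $r$ with $q^L\ge256D$.

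**Claim.** *If $J\subset\{1,\dots,N\}$ lies in one residue class modulo $L$, then*
$$\mathbb P_R\big(\|\lambda_kh\|\le\delta\text{ for all }k\in J\big)\le5\eta^{|J|},\qquad\text{where }\eta=CD^{-3/4}.$$

*Proof of the claim.* By (1.3) and (3.1), the probability is at most
$$5\max_i\int\kappa_0(h)R_i(h)\prod_{k\in J}\Psi(\lambda_kh)\,dh.$$
Replace by $2$ each factor of $R_i$ whose index is at distance less than $L$ from $J$. The cost per element of $J$ is at most $2^{2L/r}\le q^{L/4}\le CD^{1/4}$.

Order the remaining factors of both kinds by their index. The lowest non-zero frequency of each factor is at least $1$, and at least $256$ times the highest frequency of the preceding factor. So Lemma 1.1 applies, and the remaining integral is at most $(3/D)^{|J|}$. The claim follows.

Let $Y$ be the part of $U_\delta$ that comes from one residue class modulo $L$. Then
$$e^Y=\prod_k\big(1+(e^{m_k}-1)1_{\{\|\lambda_kh\|\le\delta\}}\big),$$
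where $k$ runs over that class. Expand the product, and use the claim and $e^{m_k}-1\le2m_k$. This gives $\mathbb E_Re^Y\le5\exp(2\eta\sum_k m_k)$, with the sum over the same class. Hölder's inequality over the $L$ classes yields
$$\mathbb E_Re^{U_\delta/L}\le5e^{2\eta n/L}.$$
Choose $D$ so that $2\eta\le f/2$. Markov's inequality proves the lemma with $\gamma=f/(2L)$. ∎

#### 3.2.2 The reduction lemma

**Lemma 3.5 (Reduction lemma).** *There are an integer $s\ge1$ and constants $c_1,c_2>0$, depending only on $q$, with the following property. Let $T,\alpha>0$ and $C_*\ge20$. Suppose that*
$$\mathcal A(b)\le C_*e^{-\alpha V(b)}\quad\text{whenever }|b|_\infty\le T/2 .$$
*Then $\mathcal A(b)\le C_*e^{-\alpha'V(b)}$ whenever $|b|_\infty\le T$, where*
$$\alpha'=3^{-s-1}\min(c_1T^{-2},c_2\alpha).$$

*Proof.* We choose the constants in the following order.

- Take $p,\tau$ from Lemma 3.3, and put $C_p=\sup_{y\ge1/4}y^{-p}\log(4\pi y)$.
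- Take $\delta_0,\gamma_0$ from Lemma 3.4 with $f=1/2$.
- Take $s$ so large that $C_p(1-\tau)^s\le\gamma_0/2$.
- Take $\delta_1,\gamma_1$ from Lemma 3.4 with $f=1/(4s)$.
- Put $\vartheta=2^{-s-2}$, $\nu=\gamma_1/2$ and $c_1=\min\big(\nu\tau(1-\tau)^s,\gamma_0/2\big)$.

Fix $b\ne0$ with $|b|_\infty\le T$, and write $b=T\beta$. Define
$$\mathcal B=\{k:\beta_k>\vartheta\},\qquad m_k=\min(1,\beta_k^2/\vartheta^2),\qquad n=\sum_km_k .$$
These objects stay fixed during the proof, and $U_\delta$ is formed with these $m_k$. Note that
$$\#\mathcal B\le n,\qquad n\ge\sum\beta_k^2=V(b)/T^2.\tag{3.2}$$

Given $h_1,h_2,\dots$, put
$$\beta^{(j)}_k=\beta_k\prod_{i\le j}|2\sin\pi\lambda_kh_i|,\qquad P_j=\sum_{k\in\mathcal B}\big(\beta_k^{(j)}\big)^p .$$
Thus $T\beta^{(j)}$ is the amplitude vector of the $j$-fold balance, and $P_0\le n$.

For $0\le j\le s$, call $(h_1,\dots,h_j)$ **admissible** if
$$P_i\le(1-\tau)^in\quad\text{and}\quad U_{\delta_1}(h_i)<\frac n{4s}\qquad(1\le i\le j).$$
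Call $(h_1,\dots,h_{s+1})$ admissible if $(h_1,\dots,h_s)$ is admissible and
$$|\beta^{(s+1)}|_\infty\le\tfrac12,\qquad U_{\delta_0}(h_{s+1})<\tfrac n2 .$$

**Step 1.** *Let $j<s$, and let $(h_1,\dots,h_j)$ be admissible. There is a bridge under which $(h_1,\dots,h_j,h)$ fails to be admissible with probability at most $6e^{-c_1n}$.*

Put $n_j=(1-\tau)^jn$ and
$$Q(h)=\sum_{k\in\mathcal B}\big(\beta_k^{(j)}\big)^p|2\sin\pi\lambda_kh|^p .$$
This is the value of $P_{j+1}$ when $h_{j+1}=h$. By Lemma 3.3, $w=Re^{-\nu Q}$ is a weight and $\mathbb E_RQ\le(1-2\tau)n_j$. For any event $E$, Jensen's inequality gives
$$\mathbb P_w(E)=\frac{\mathbb E_R(1_Ee^{-\nu Q})}{\mathbb E_R\,e^{-\nu Q}}\le e^{\nu(1-2\tau)n_j}\,\mathbb E_R(1_Ee^{-\nu Q}).$$
It follows that
$$\mathbb P_w\big(Q>(1-\tau)n_j\big)\le e^{-\nu\tau n_j}\le e^{-c_1n}.$$
Since $Q\ge0$, Lemma 3.4 also gives
$$\mathbb P_w\big(U_{\delta_1}\ge n/(4s)\big)\le5e^{\nu n-\gamma_1n}\le5e^{-c_1n}.$$

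**Step 2.** *The assertion of Step 1 also holds for $j=s$.*

Let $\mathcal L=\{k:\beta_k^{(s)}>\frac14\}$. Since $2^s\vartheta=\frac14$, we have $\mathcal L\subset\mathcal B$. For $k\in\mathcal L$, put
$$\epsilon_k=\frac1{4\pi\beta_k^{(s)}}<\frac12,\qquad\Lambda_k(h)=\max\Big(1-\frac{\|\lambda_kh\|}{\epsilon_k},\,0\Big).$$
Each $\Lambda_k$ is a weight with values in $[0,1]$ and constant term $\epsilon_k$. Let $w=R\prod_{k\in\mathcal L}\Lambda_k$.

Suppose $w(h_{s+1})>0$. For $k\in\mathcal L$ we then have $\beta_k^{(s+1)}\le2\pi\epsilon_k\beta_k^{(s)}=\frac12$. For $k\notin\mathcal L$ we have $\beta_k^{(s+1)}\le2\beta_k^{(s)}\le\frac12$. So $|\beta^{(s+1)}|_\infty\le\frac12$ holds $\mathbb P_w$-almost surely.

By Lemma 1.3(b) and the choice of $s$,
$$\frac{Z(w)}{Z(R)}\ge\prod_{k\in\mathcal L}\epsilon_k\ge e^{-C_pP_s}\ge e^{-\gamma_0n/2}.$$
Since $w\le R$, Lemma 3.4 gives $\mathbb P_w(U_{\delta_0}\ge n/2)\le5e^{-\gamma_0n/2}\le 5e^{-c_1n}$.

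**Step 3.** *If $(h_1,\dots,h_{s+1})$ is admissible, then $V(T\beta^{(s+1)})\ge c_2V(b)$, where $c_2=\frac14\vartheta^2\delta_0^2\delta_1^{2s}$.*

Let $\mathcal K$ be the set of $k$ such that $\|\lambda_kh_i\|>\delta_1$ for all $i\le s$ and $\|\lambda_kh_{s+1}\|>\delta_0$. Admissibility gives
$$\sum_{k\in\mathcal K}m_k\ge n-s\cdot\frac n{4s}-\frac n2=\frac n4 .$$
We have $|2\sin\pi y|\ge\|y\|$ and $\beta_k^2\ge\vartheta^2m_k$. Hence
$$V(\beta^{(s+1)})\ge\delta_0^2\delta_1^{2s}\sum_{k\in\mathcal K}\beta_k^2\ge c_2n .$$
Now use (3.2).

**Step 4.** *Put $Y=\exp\big(-\min(c_1T^{-2},c_2\alpha)V(b)\big)$. Every admissible $(h_1,\dots,h_j)$, $0\le j\le s+1$, satisfies*
$$\mathcal A(T\beta^{(j)})\le C_*Y^{3^{\,j-s-1}}.$$

We use downward induction on $j$. For $j=s+1$, the assertion follows from Step 3 and the hypothesis of the lemma.

Suppose it holds for $j+1$. Apply Lemma 1.4 to $T\beta^{(j)}$, with the bridge from Step 1 or Step 2. On the non-admissible set use $\mathcal A\le1$, and note that $e^{-c_1n}\le Y\le1$ by (3.2). Since $C_*\ge20$, we get
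$$\mathcal A(T\beta^{(j)})^3\le32\pi\big(6Y+C_*Y^{3^{\,j-s}}\big)\le C_*^3\,Y^{3^{\,j-s}}.$$
This completes the induction. The case $j=0$ is the lemma. ∎

#### 3.2.3 Proof of Theorem 3.1

Put $C_*=\max(C_0,20)$ and $\varrho=3^{-s-1}\min(c_1,c_2,\frac14)$. We claim that for all $j\ge0$,
$$\mathcal A(b)\le C_*\exp\big(-\varrho^jV(b)/10\big)\quad\text{whenever }|b|_\infty\le2^j\varepsilon_0 .$$
For $j=0$ this is Theorem 2.2. The step from $j-1$ to $j$ is Lemma 3.5 with $T=2^j\varepsilon_0$, because $T^{-2}\ge4^{-j}\ge\varrho^{j-1}/10$.

Given $b$, take the least $j\ge0$ with $|b|_\infty\le2^j\varepsilon_0$. Then $2^j\le2\varepsilon_0^{-1}(1+|b|_\infty)$. The theorem follows with $A=\log_2(1/\varrho)$. ∎

### 3.3 Notes and references

Theorem 3.1 is the counterpart of the bound $|\Phi_N(\xi)|\le Ce^{-\varepsilon D_N(\xi)}$ in [DS, §4.2.1]. The absence of lattice obstructions parallels the theorem in [DS, §7.4] on equicontinuous functionals with connected state spaces. The reduction lemma of [DS] shrinks the range of a functional, whereas ours shrinks its amplitudes.

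The use of Riesz products to obtain large Fourier coefficients on a lacunary set goes back to Sidon; see [Z]. The second part of Lemma 3.3 is an instance of Schoenberg's theorem on negative definite functions.

## 4. The local limit theorem and recurrence

*We deduce the LLT in every dimension, a uniform bound for small balls, and recurrence in the plane.*

### 4.1 Main results

#### 4.1.1 Local limit theorems

Let $S_1,S_2,\dots$ be lacunary sums in $\mathbb R^d$ with the same $q$. Their lengths, frequencies and coefficients may all depend on $N$. Let $K_N$ be the size of $S_N$, let $\Sigma_N$ be its covariance, and let $\sigma_N^2$ be the least eigenvalue of $\Sigma_N$. Let $A$ be as in Theorem 3.1.

**Theorem 4.1 (LLT).** *Suppose that $\sigma_N\to\infty$, and that $K_N\le\sigma_N^{1/(A+1)}$ for large $N$. Let $I$ be a bounded interval, and let $B\subset\mathbb R^d$ be a bounded Borel set with $|\partial B|=0$. Then, uniformly in $z\in\mathbb R^d$,*
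$$\sqrt{\det\Sigma_N}\;\frac{|\{x\in I:\ S_N(x)-z\in B\}|}{|I|}=\frac{|B|}{(2\pi)^{d/2}}\,e^{-\frac12z\cdot\Sigma_N^{-1}z}+o(1).$$

The condition on $K_N$ is automatic for bounded coefficients, so the theorem contains statement 1 of the preface. The eigenvalues of $\Sigma_N$ may grow at unrelated rates.

**Example 4.2 (Shrinking targets).** Suppose $K_N\le K$ and $\sigma_N\to\infty$. Applying the theorem to $S_N/\rho_N$ gives the LLT for the sets $\rho_NB$, whenever $K\sigma_N^{-1/(A+1)}\le\rho_N\le1$.

**Example 4.3 (Riesz–Raikov sums).** Let $\theta>1$ be any real number, and let $f$ be a real $1$-periodic trigonometric polynomial with mean zero and degree $D$. Only finitely many of the numbers $l\theta^j/l'$, with $1\le l,l'\le D$ and $j\in\mathbb Z$, lie in $(1,2]$. So $\sum_{k\le N}f(\theta^kx)$ becomes a lacunary sum of bounded size, with $q$ independent of $N$, once equal frequencies are collected. It satisfies the LLT whenever its variance tends to infinity.

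**Theorem 4.4 (Universal upper bound).** *Let $S$ be a lacunary sum in $\mathbb R^d$ with size at most $K$ and covariance $\Sigma$. For every interval $I$ of length $1$, every $z\in\mathbb R^d$ and every $\rho>0$,*
$$|\{x\in I:\ |S(x)-z|\le\rho\}|\le\frac{C(q,d,K,\rho)}{\sqrt{\det(\mathrm{Id}+\Sigma)}} .$$

#### 4.1.2 Recurrence and transience

**Theorem 4.5 (Recurrence).** *Let $\lambda_k>0$ satisfy $\lambda_{k+1}\ge q\lambda_k$, and let $a_k$ be a bounded complex sequence with $\sum|a_k|^2=\infty$. Then for almost every $x\in\mathbb R$, every point of $\mathbb C$ is a limit point of the sequence $\sum_{k\le N}a_ke(\lambda_kx)$.*

In the other direction, Theorem 4.1 and the Borel–Cantelli lemma give the following.

**Corollary 4.6 (Transience).** *Under the assumptions of Theorem 4.1, if $\sum_{N\ge N_0}(\det\Sigma_N)^{-1/2}<\infty$ for some $N_0$, then $|S_N(x)|\to\infty$ for almost every $x$.*

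This applies to bounded coefficients when $d\ge3$ and $\sigma_N^2\ge cN$, as in Pólya's theorem. It also applies to $\sum_{k\le N}k^\epsilon e(\lambda_kx)$ for small $\epsilon>0$. So the boundedness assumption in Theorem 4.5 cannot be dropped.

### 4.2 Proofs

Let $\mathcal H$ be the class of real integrable functions of the form
$$\phi(y)=\int\psi(t)e^{it\cdot y}dt,\qquad\psi\in C_c(\mathbb R^d).$$
For such a function, $\psi(0)=(2\pi)^{-d}\int\phi$.

We use the standard fact that for $B$ as in Theorem 4.1 and $\epsilon>0$, there are $\phi_\pm\in\mathcal H$ with
$$\phi_-\le1_B\le\phi_+,\qquad\int(\phi_+-\phi_-)<\epsilon.\tag{4.1}$$
To see this, first squeeze $1_B$ between two functions in $C_c^\infty$. Let $\kappa\in\mathcal H$ be a Schwartz probability density. Each $\phi\in C_c^\infty$ is the limit, in the Schwartz topology, of its convolutions with dilates of $\kappa$, and these lie in $\mathcal H$. The error is bounded by a small multiple of the positive function $\kappa*(1+|y|)^{-d-1}\in\mathcal H$.

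#### 4.2.1 Proof of Theorem 4.1

Let $g\in C_c^2(\mathbb R)$ and $\phi\in\mathcal H$, with $\psi$ supported in $\{|t|\le L\}$. Put $\Phi_N(t)=\int ge^{it\cdot S_N}$. The substitution $t=t_N(u)=\Sigma_N^{-1/2}u$ gives
$$\sqrt{\det\Sigma_N}\int g\,\phi(S_N-z)=\int\psi(t_N(u))\,\Phi_N(t_N(u))\,e^{-iu\cdot\Sigma_N^{-1/2}z}\,du.\tag{4.2}$$

**Claim 1.** *For each $u$, we have $\psi(t_N(u))\Phi_N(t_N(u))\to\psi(0)e^{-|u|^2/2}\int g$.*

Indeed, $|t_N(u)|\le|u|/\sigma_N\to0$. By (1.1), the scalar sum $t_N(u)\cdot S_N$ has $V(b)=2|u|^2$ and $|b|_\infty\le K_N|u|/\sigma_N\to0$. Apply Theorem 2.1.

**Claim 2.** *The convergence in Claim 1 is dominated by an integrable function.*

Let $t=t_N(u)$ satisfy $|t|\le L$. If $K_N|t|\le1$, then $(1+K_N|t|)^A\le2^A$. Otherwise $|u|\ge\sigma_N|t|>\sigma_N/K_N\ge K_N^A$, and so
$$(1+K_N|t|)^A\le(2LK_N)^A\le(2L)^A|u|.$$
In both cases Corollary 3.2 gives
$$|\Phi_N(t)|\le C_g\exp\Big(-\frac{c_L|u|^2}{1+|u|}\Big),$$
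with $c_L>0$ independent of $N$. This proves the claim.

So the convergence in Claim 1 holds in $L^1(du)$. Hence, uniformly in $z$, (4.2) equals
$$(2\pi)^{-d/2}e^{-\frac12z\cdot\Sigma_N^{-1}z}\int g\int\phi+o(1).$$

Finally, choose $g_\pm\in C_c^2$ with $0\le g_-\le1_I\le g_+$ and $\int(g_+-g_-)<\epsilon$, and take $\phi_\pm$ from (4.1). The measure in the theorem lies between $\int g_-\phi_-(S_N-z)$ and $\int g_+\phi_+(S_N-z)$. Let $N\to\infty$ and then $\epsilon\to0$. ∎

#### 4.2.2 Proof of Theorem 4.4

Let $\phi\in\mathcal H$ majorize the indicator of $\{|y|\le\rho\}$, with $\psi$ supported in $\{|t|\le L\}$. Let $g\ge1_I$ be a translate of a fixed function in $C_c^2$. In this proof, constants may depend on $q,d,K,\rho$. By Corollary 3.2, the measure in question is at most
$$\int g\,\phi(S-z)\le C\int_{|t|\le L}e^{-c\,t\cdot\Sigma t}dt\le Ce^{cL^2}\int_{\mathbb R^d}e^{-c\,t\cdot(\mathrm{Id}+\Sigma)t}dt .$$
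The last integral is a constant multiple of $\det(\mathrm{Id}+\Sigma)^{-1/2}$. ∎

#### 4.2.3 Proof of Theorem 4.5

By rescaling, we may assume that $\lambda_1\ge1$ and $|a_k|\le1$. Let $S_N$ and $V_N$ be as in the preface. Let $N_j$ be the least $N$ with $V_N\ge j$. Then $j\le V_{N_j}<j+1$, the sequence $N_j$ is strictly increasing, and $N_j\ge j$.

Fix $z\in\mathbb C$ and $\epsilon\in(0,1)$, and put
$$E_j=\{x:\ |S_{N_j}(x)-z|<\epsilon\}.$$
It suffices to show that $\limsup E_j$ has full measure, since countably many choices of $z$ and $\epsilon$ then give the theorem. Fix a bounded interval $I$. By Theorem 4.1,
$$|E_j\cap I|\sim\epsilon^2|I|/j\qquad(j\to\infty).\tag{4.3}$$

**Claim.** *There are $j_0=j_0(I)$ and a constant $C_1$, independent of $I$, such that*
$$|E_i\cap E_j\cap I|\le\frac{C_1|I|}{i(j-i)}\qquad(j>i\ge j_0).$$

*Proof of the claim.* Let $k_0$ be the number of indices $k$ with $\lambda_k|I|<1$, and put $j_0=2k_0+2$. The oscillation of $S_{k_0}$ on $I$ is at most
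$$2\pi\sum_{k\le k_0}\lambda_k|I|\le\frac{2\pi q}{q-1}=:\rho_0 .$$
So on $E_i\cap E_j\cap I$, the vector
$$\big(S_{N_i}-S_{k_0},\ S_{N_j}-S_{N_i}\big)\in\mathbb R^4$$
stays in one ball of radius $\rho_0+3$.

Rescale $I$ to have length $1$. This vector then becomes a lacunary sum in $\mathbb R^4$, of size at most $\sqrt2$, with frequencies $\lambda_k|I|\ge1$. Its covariance is diagonal, with each of the following two entries occurring twice:
$$\tfrac12(V_{N_i}-V_{k_0})\ge\tfrac i4,\qquad\tfrac12(V_{N_j}-V_{N_i})\ge\tfrac12(j-i-1).$$
Hence $\sqrt{\det(\mathrm{Id}+\Sigma)}\ge i(j-i)/8$. The claim follows from Theorem 4.4.

Fix $J\ge j_0$, and let $W_n=\sum_{j=J}^n1_{E_j}$. By (4.3) and the claim, as $n\to\infty$,
$$\int_IW_n\sim\epsilon^2|I|\log n,\qquad\int_IW_n^2\le(2C_1+o(1))\,|I|\log^2n .$$
The Cauchy–Schwarz inequality gives
$$\Big|I\cap\bigcup_{j\ge J}E_j\Big|\ge\limsup_{n\to\infty}\frac{(\int_IW_n)^2}{\int_IW_n^2}\ge\frac{\epsilon^4}{2C_1}|I| .$$
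Let $J\to\infty$. We find that $\limsup E_j$ fills at least the proportion $\epsilon^4/(2C_1)$ of every interval. Its complement therefore has no point of density, and has measure zero. ∎

### 4.3 Notes and references

The use of test functions with compactly supported Fourier transform follows Stone [St] and Breiman [Br, Ch. 10]. The proof of Theorem 4.4 is Esseen's argument [E]. The second moment method in §4.2.3 is that of Chung and Erdős [CE]. Taking real parts in Theorem 4.5 recovers the one-dimensional results of [U] and [GM].

## References

[ABT] C. Aistleitner, I. Berkes, R. Tichy, *Lacunary sequences in analysis, probability and number theory*, survey, arXiv, 2023.

[AFHM] C. Aistleitner, L. Frühwirth, M. Hauke, M. Manskova, *Moment generating functions and moderate deviation principles for lacunary trigonometric sums*, arXiv, 2025.

[AGKPR] C. Aistleitner, N. Gantert, Z. Kabluchko, J. Prochno, K. Ramanan, *Large deviation principles for lacunary sums*, Trans. Amer. Math. Soc. 376 (2023).

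[AP] J. M. Anderson, L. D. Pitt, *On recurrence properties of certain lacunary series, I and II*, J. Reine Angew. Math. 377 (1987).

[Br] L. Breiman, *Probability*, Addison-Wesley, 1968.

[CE] K. L. Chung, P. Erdős, *On the application of the Borel–Cantelli lemma*, Trans. Amer. Math. Soc. 72 (1952).

[DH] D. Dolgopyat, Y. Hafouta, *Local limit theorems for expanding maps*, arXiv, 2024.

[DS] D. Dolgopyat, O. Sarig, *Local limit theorems for inhomogeneous Markov chains*, arXiv, 2021; Lecture Notes in Math. 2331, Springer, 2023. Section numbers refer to the arXiv version.

[E] C.-G. Esseen, *On the Kolmogorov–Rogozin inequality for the concentration function*, Z. Wahrsch. Verw. Gebiete 5 (1966).

[FK] K. Fukuyama, R. Kondo, *On recurrence property of Riesz–Raikov sums*, Lobachevskii J. Math. 26 (2007).

[GH] Y. Guivarc'h, J. Hardy, *Théorèmes limites pour une classe de chaînes de Markov et applications aux difféomorphismes d'Anosov*, Ann. Inst. H. Poincaré Probab. Statist. 24 (1988).

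[GM] D. J. Grubb, C. N. Moore, *Certain lacunary cosine series are recurrent*, Studia Math. 108 (1994).

[H] J. Hawkes, *Probabilistic behaviour of some lacunary series*, Z. Wahrsch. Verw. Gebiete 53 (1980).

[MP] D. A. Moskvin, A. G. Postnikov, *A local limit theorem for the distribution of fractional parts of an exponential function*, Teor. Veroyatnost. i Primenen. 23 (1978).

[RE] J. Rousseau-Egele, *Un théorème de la limite locale pour une classe de transformations dilatantes et monotones par morceaux*, Ann. Probab. 11 (1983).

[St] C. Stone, *A local limit theorem for nonlattice multi-dimensional distribution functions*, Ann. Math. Statist. 36 (1965).

[SZ] R. Salem, A. Zygmund, *On lacunary trigonometric series*, Proc. Nat. Acad. Sci. USA 33 (1947).

[T] S. Takahashi, *An asymptotic property of a gap sequence*, Proc. Japan Acad. 38 (1962).

[U] D. Ullrich, *Recurrence for lacunary cosine series*, Contemp. Math. 137 (1992).

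[W] M. Weiss, *The law of the iterated logarithm for lacunary trigonometric series*, Trans. Amer. Math. Soc. 91 (1959).

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge Univ. Press, 1944.

[Z] A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge Univ. Press, 1959.
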